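\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ve}{\varepsilon}

\title{Enhanced negative type for finite metric trees\\ from a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doust and Weston proved that a finite metric tree with edge lengths $|e|$ has
$1$-negative type gap $(\sum_e |e|^{-1})^{-1}$, and they determined the
configurations that attain it. We give a short, self-contained proof of both
statements. Weights of total zero on the vertices determine a flow along the
edges, and the negative type form measures the energy of this flow. One
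application of the Cauchy--Schwarz inequality, to the edges that leave the set
of positively weighted vertices, yields the sharp bound and the case of
equality together.
\end{abstract}

\section{Introduction and Synopsis}

Trees have been tied to electrical networks since Kirchhoff \cite{K} used them
to solve the equations for the currents in a circuit. Their distance matrices
came to prominence much later, when Graham and Pollak \cite{GP} found that the
determinant of such a matrix takes no account of the shape of the tree. Bapat
\textit{et al}.\ \cite{BKN} showed that the same is true when the edges have
arbitrary positive lengths.

Our subject is another invariant with this property. Hjorth \textit{et al}.\
\cite{HLM} proved that every finite metric tree $(T,d)$ has strict $1$-negative
type, and Doust and Weston \cite{DW,DWc} measured the strictness exactly. They
showed that the largest constant $\Gamma_T$ such that
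\begin{equation}\label{ENH}
\frac{\Gamma_T}{2}\Bigl(\sum_{x\in T}|\eta(x)|\Bigr)^{2}
+\sum_{x,y\in T} d(x,y)\,\eta(x)\eta(y)\;\le\;0
\end{equation}
for all $\eta:T\to\mathbb{R}$ with $\sum_x\eta(x)=0$ is
\begin{equation}\label{GAP}
\Gamma_T=\Bigl(\sum_{e\in E(T)}|e|^{-1}\Bigr)^{-1},
\end{equation}
and they characterized the case of equality
\cite[Theorems 4.12 and 4.16, Corollary 4.13]{DW}. Their proof prunes a given
configuration until its signs alternate, minimizes by Lagrange multipliers, and
analyzes a recursion that generates the minimizer.

We know of two later treatments of (\ref{GAP}). Wolf \cite{W} obtains general
formulas for the gap of a finite space of strict negative type by inverting the
distance matrix and computing dual norms. Taking strictness for trees from
\cite{HLM}, he evaluates one of these formulas in an orthogonal basis indexed by
the edges \cite[Corollary 3.8]{W}. He also sketches a second evaluation, in which
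the inverse matrix found in \cite{BKN} reduces the problem to maximizing a
Laplacian form over sign vectors \cite[Remark 3.9]{W}. S\'anchez
\cite[Theorem 1.4]{S} proves that the reciprocal of the gap is additive when
spaces are glued at a point. He splits a configuration between the two pieces,
compares the weights of the parts, minimizes a quadratic and builds an extremal
configuration for the union. Formula (\ref{GAP}) then follows by induction on
the edges. These results apply to many spaces other than trees, but their
statements give the value of the gap without the characterization of equality.

In this paper we prove the whole theorem directly. The idea is that $\eta$
itself selects a cut of the tree, namely the set of edges leaving $\{\eta>0\}$.
All of the positive weight must flow across this cut, and the Cauchy--Schwarz
inequality bounds the energy needed to carry it. The bound is attained just when
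the cut contains every edge and the flow along each edge is inversely
proportional to its length. There is no pruning, induction, duality or matrix
inversion, and we do not need to know beforehand that trees have negative type.

The ingredients have precedents. The energy formula of Lemma \ref{FLOW}(a) is
\cite[Theorem 3.6]{DW}; we reprove it in two sentences. The extremal function is
a multiple of Wolf's test vector, and cuts occur in dual form in his maximum over
sign vectors. Estimating the energy of a flow on a cut is the classical device
behind the Nash-Williams inequality \cite{NW}, \cite[Chapter 2]{LP}. What we add
is the observation that this device, applied to the one cut above, replaces all
of the optimization in the earlier proofs and settles equality as well.

Section 2 contains the definitions. The proof consists of Lemma \ref{FLOW} in
Section 3 and Theorem \ref{MAIN} in Section 4. The rest of Section 4 translates
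the result into the language of \cite{DW}, and Section 5 recovers two of its
applications. Throughout, spaces have at least two points, empty sums are zero,
and result numbers in \cite{DW,S,W} refer to the arXiv versions.

\section{Preliminaries on Negative Type and Loads}

Negative type goes back to work on isometric embeddings into Hilbert space; see
Schoenberg \cite{Sch} and the monograph of Deza and Laurent \cite{DL}. We use
the following terminology.

\begin{defn}
Let $(X,d)$ be a metric space and let $p>0$.
\begin{enumerate}
\item[(a)] A \textit{load} is a finitely supported function
$\eta:X\to\mathbb{R}$ whose values sum to zero. For $S\subseteq X$ we write
$\eta(S)=\sum_{x\in S}\eta(x)$. A load is \textit{normalized} if its positive
values sum to $1$, or equivalently if $\sum_x|\eta(x)|=2$.

\item[(b)] The space has \textit{strict $p$-negative type} if
$\sum_{x,y}d(x,y)^p\,\eta(x)\eta(y)<0$ for every nonzero load $\eta$.

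\item[(c)] For a load $\eta$ we put
\[
\gamma(\eta)=-\frac12\sum_{x,y\in X}d(x,y)\,\eta(x)\eta(y).
\]
The \textit{$1$-negative type gap} $\Gamma_X$ is the infimum of $\gamma(\eta)$
over all normalized loads.
\end{enumerate}
\end{defn}

Every nonzero load is a multiple of a normalized one, and $\gamma$ is
homogeneous of degree two. Hence the gap is the largest constant for which
(\ref{ENH}) holds.

\begin{rem}\label{SIMPLEX}
Doust and Weston work with \textit{normalized simplexes}. Such a simplex
consists of distinct points $a_1,\dots,a_q,b_1,\dots,b_t$ carrying positive
weights $m_1,\dots,m_q,n_1,\dots,n_t$ with $\sum_j m_j=\sum_i n_i=1$. This is the
same thing as a normalized load: set $\eta(a_j)=m_j$, $\eta(b_i)=-n_i$, and
$\eta=0$ elsewhere. Sorting the terms of $\gamma(\eta)$ by sign gives
\begin{equation}\label{SGAP}
\gamma(\eta)=\sum_{j,i}m_jn_i\,d(a_j,b_i)
-\sum_{j<j'}m_jm_{j'}\,d(a_j,a_{j'})
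-\sum_{i<i'}n_in_{i'}\,d(b_i,b_{i'}),
\end{equation}
which is their \textit{simplex gap}.
\end{rem}

\section{Computing the Simplex Gap from a Flow}

A \textit{finite metric tree} $(T,d)$ is the vertex set of a finite tree in which
each edge $e\in E(T)$ has a length $|e|>0$, and $d(x,y)$ is the length of the
path from $x$ to $y$. We write $x\sim y$ when $x$ and $y$ are adjacent.

\begin{defn}
Deleting an edge $\{x,y\}$ leaves two components. Let $T_{xy}$ be the vertex set
of the one containing $x$, so that $T_{yx}$ is its complement. The \textit{flow}
of a load $\eta$ is
\[
f(x,y)=\eta(T_{xy})\qquad(x\sim y).
\]
Since $\eta(T)=0$, we have $f(y,x)=-f(x,y)$.
\end{defn}

\begin{lem}\label{FLOW}
Let $\eta$ be a load on a finite metric tree, with flow $f$. Then:
\begin{enumerate}
\item[\rm(a)] $\displaystyle\gamma(\eta)=\sum_{\{x,y\}\in E(T)}d(x,y)\,f(x,y)^2$.
\item[\rm(b)] $\displaystyle\eta(x)=\sum_{y:\,y\sim x}f(x,y)$ for every vertex $x$.
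\end{enumerate}
\end{lem}

\begin{proof}
(a) The distance $d(u,v)$ is the total length of the edges that separate $u$ from
$v$. So the edge $\{x,y\}$ contributes
$2\,d(x,y)\,\eta(T_{xy})\,\eta(T_{yx})=-2\,d(x,y)f(x,y)^2$ to
$\sum_{u,v}d(u,v)\eta(u)\eta(v)$.

(b) The sets $T_{yx}$ with $y\sim x$ partition $T\setminus\{x\}$, so
$\sum_{y\sim x}f(y,x)=-\eta(x)$.
\end{proof}

\section{Computing the Negative Type Gap from a Single Cut}

\begin{notation}
A \textit{coloring} of $T$ is a map $\ve:T\to\{1,-1\}$ that takes opposite values
at adjacent vertices. A tree has exactly two colorings, each the negative of the
other. We put
\[
K=\sum_{e\in E(T)}\frac1{|e|},\qquad
k(x)=\sum_{y:\,y\sim x}\frac1{d(x,y)},\qquad
\eta_\ve(x)=\ve(x)\,\frac{k(x)}{K}.
\]
\end{notation}

\begin{thm}\label{MAIN}
Let $(T,d)$ be a finite metric tree. Every normalized load $\eta$ on $T$
satisfies $\gamma(\eta)\ge 1/K$. Equality holds for exactly two normalized loads,
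namely the functions $\eta_\ve$.
\end{thm}

\begin{proof}
Let $A=\{x:\eta(x)>0\}$, and let $C$ be the set of adjacent pairs $(x,y)$ with
$x\in A$ and $y\notin A$. Sum Lemma \ref{FLOW}(b) over $x\in A$. The two terms
from an edge inside $A$ cancel, leaving $\sum_C f(x,y)=\eta(A)=1$. No edge occurs
twice in $C$, so the Cauchy--Schwarz inequality and Lemma \ref{FLOW}(a) give
\begin{equation}\label{CS}
1=\Bigl(\sum_C f(x,y)\Bigr)^{2}
\le\Bigl(\sum_C d(x,y)f(x,y)^2\Bigr)\Bigl(\sum_C\frac1{d(x,y)}\Bigr)
\le\gamma(\eta)\,K.
\end{equation}

Suppose that $\gamma(\eta)=1/K$. Equality in the last step of (\ref{CS}) forces
every edge to occur in $C$, so $A=\{\ve=1\}$ for a coloring $\ve$. Equality in
Cauchy--Schwarz makes $d(x,y)f(x,y)$ constant on $C$, and the constant is $1/K$
because $\sum_C f(x,y)=1$. Thus
\begin{equation}\label{EXT}
f(x,y)=\frac{\ve(x)}{K\,d(x,y)}\qquad\text{whenever } x\sim y,
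\end{equation}
and Lemma \ref{FLOW}(b) gives $\eta=\eta_\ve$.

Conversely, $\eta_\ve$ is obtained by letting each edge $e$ deposit $1/(K|e|)$ at
its end of color $1$ and $-1/(K|e|)$ at its end of color $-1$. It is therefore a
normalized load. In the sum $\eta_\ve(T_{xy})$ all deposits cancel in pairs
except the one made by $\{x,y\}$ at $x$, so the flow of $\eta_\ve$ is
(\ref{EXT}). By Lemma \ref{FLOW}(a),
$\gamma(\eta_\ve)=K^{-2}\sum_e|e|^{-1}=1/K$.
\end{proof}

By homogeneity, the theorem can be restated as follows.

\begin{cor}\label{FORMULA}
A finite metric tree has strict $1$-negative type, and its gap is
$\Gamma_T=1/K$. Inequality {\rm(\ref{ENH})} holds with this constant for every
load $\eta$, with equality if and only if $\eta$ is a real multiple of
$\eta_\ve$.
\end{cor}

In \cite{DW} the extremal weights are described by a recursion rather than a
formula. We recall that description and check that it agrees with ours.

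\begin{defn}[{\cite[Definitions 4.2, 4.4 and 4.7]{DW}}]\label{GENERIC}
Fix a coloring $\ve$, a leaf $\ell$ and a number $\delta>0$. For a vertex
$x\ne\ell$, let $y$ be the neighbor of $x$ on the path to $\ell$. Starting with
the vertices farthest from $\ell$, define
\begin{equation}\label{REC}
w(x)=\sum_{\substack{v\in T_{xy}\\ \ve(v)\ne\ve(x)}}w(v)
\;-\sum_{\substack{v\in T_{xy}\setminus\{x\}\\ \ve(v)=\ve(x)}}w(v)
\;+\;\frac{\delta}{d(x,y)}.
\end{equation}
Choose $w(\ell)$ so that the color class of $\ell$ has total weight $1$. The
\textit{generic weights} are obtained when $\delta$ is such that the other class
also has total weight $1$. A simplex is \textit{generically labeled and
generically weighted} if its points $a_j$ form one color class of $T$, its points
$b_i$ form the other, and it carries the generic weights.
\end{defn}

\begin{cor}[{\cite[Theorem 4.12]{DW}}]\label{ORIGINAL}
Every normalized simplex in a finite metric tree $(T,d)$ satisfies
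\[
\sum_{j<j'}m_jm_{j'}\,d(a_j,a_{j'})+\sum_{i<i'}n_in_{i'}\,d(b_i,b_{i'})
+\Bigl(\sum_{e\in E(T)}|e|^{-1}\Bigr)^{-1}
\le\sum_{j,i}m_jn_i\,d(a_j,b_i).
\]
Equality holds if and only if the simplex uses every vertex of $T$ and is
generically labeled and generically weighted.
\end{cor}

\begin{proof}
By (\ref{SGAP}) and Theorem \ref{MAIN}, we need only see that the generic weights
are $k(x)/K$. Equation (\ref{REC}) says that
$\sum_{v\in T_{xy}}\ve(v)w(v)=\ve(x)\delta/d(x,y)$. Since $\eta_\ve$ has flow
(\ref{EXT}), the function $\delta k$ solves this recursion, and so
$w(x)=\delta k(x)$ for $x\ne\ell$. The sum of $k$ over either color class is $K$.
The two normalizations therefore give $\delta=1/K$ and $w(\ell)=k(\ell)/K$.
\end{proof}

\begin{rem}
In electrical terms, the lengths $|e|$ are resistances and $\gamma(\eta)$ is the
power dissipated when the current $\eta(x)$ is fed in at each vertex $x$.
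Inequality (\ref{CS}) says that the best one can do is to put all the resistors
in parallel. A coloring achieves this on every tree, which explains why the shape
of the tree is absent from (\ref{GAP}).
\end{rem}

\section{Applications of the Gap Formula}

We close with two consequences of Corollary \ref{FORMULA}. Both are due to Doust
and Weston \cite[Corollary 4.14 and Theorem 5.4]{DW}, and the deductions follow
the same lines as theirs.

\begin{cor}
Formula {\rm(\ref{GAP})} holds for every countable tree with positive edge
lengths, its right side being read as $0$ if the series diverges.
\end{cor}

\begin{proof}
Each load is supported on a finite subtree, so $\Gamma_T$ is the infimum of the
gaps of the finite subtrees. Each finite set of edges also lies in a finite
subtree. Now apply Corollary \ref{FORMULA}.
\end{proof}

\begin{cor}
A finite metric tree has strict $p$-negative type for all
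$p\in(1-\zeta,1+\zeta)$, where $\zeta>0$ depends only on the multiset of edge
lengths.
\end{cor}

\begin{proof}
All nonzero distances lie in the interval $I=[\min_e|e|,\sum_e|e|]$. Choose
$\zeta\in(0,1)$ so that $|s^p-s|\le 1/(4K)$ whenever $s\in I$ and $|p-1|<\zeta$.
This choice involves only $I$ and $K$. For such $p$ and any normalized load
$\eta$, Theorem \ref{MAIN} gives
\[
\sum_{x,y}d(x,y)^p\,\eta(x)\eta(y)
\le-2\gamma(\eta)+\frac1{4K}\Bigl(\sum_x|\eta(x)|\Bigr)^2
\le-\frac2K+\frac1K<0.\qedhere
\]
\end{proof}

\end{document}
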